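\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\uu}{\bs{u}}
\newcommand{\vv}{\bs{v}}
\newcommand{\HH}{\bs{H}}
\newcommand{\VV}{\bs{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mint}{\int_\Omega}
\newcommand{\dert}{\frac{d}{dt}}
\newcommand{\Ob}{\overline{\Omega}}

\title{Uniqueness and regularity for the nonlocal\\ Cahn-Hilliard-Brinkman and Cahn-Hilliard-Hele-Shaw\\ systems with unmatched viscosities}
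\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlocal Cahn-Hilliard equation coupled with Darcy's law (CHHS system) or with Brinkman's law (CHB system) models the separation of two incompressible fluids in a porous medium. For fluids with different viscosities, uniqueness of weak solutions to the CHHS system has been open even in two dimensions. In three dimensions weak-strong uniqueness was only known conditionally. We prove uniqueness in both dimensions, for both systems and for any viscosity contrast. The result covers the logarithmic potential with degenerate mobility as well as regular potentials. The initial datum is only bounded, the domain is Lipschitz and the permeability is a measurable tensor. Solutions become H\"older continuous at once and depend on the datum in a Lipschitz way in $L^\infty$. All constants are independent of the Brinkman viscosity, and CHB solutions converge uniformly to the CHHS solution as this viscosity vanishes. The main tool is a De Giorgi type estimate for the Brinkman equation with measurable coefficients which is uniform up to the Darcy limit. For the logarithmic potential with constant mobility we prove instantaneous separation from the pure phases, and uniqueness for separated data. For the CHHS system in a smooth medium, continuous data containing pure phases are also allowed.
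\end{abstract}

\section{Introduction}

Two incompressible fluids of equal density which separate in a porous medium, or in a Hele-Shaw cell, can be described by a diffuse interface model (see \cite{LLG}). Let $\Omega\subset\R^d$, $d=2,3$, be the region they occupy, $\ff$ the difference of their relative concentrations and $\uu$ their averaged velocity. With the nonlocal free energy of Giacomin and Lebowitz \cite{GL}, the model reads
\begin{equation}\label{sys}
\begin{cases}
\ff_t+\nabla\cdot(\uu\ff)=\nabla\cdot(m(\ff)\nabla\mu)\\
\mu=a\ff-J*\ff+F'(\ff)\\
-\ep^2\nabla\cdot(\nu(x,\ff)\nabla\uu)+\eta(x,\ff)\uu+\nabla p=\mu\nabla\ff+\bs h(x,\ff)\\
\nabla\cdot\uu=0
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, together with
\begin{equation}\label{bc}
\begin{cases}
m(\ff)\,\partial_{\bs n}\mu=0 &\text{on }\partial\Omega\times(0,T)\\
\uu=\bs 0\ \text{ if }\ep>0,\qquad \uu\cdot\bs n=0\ \text{ if }\ep=0\quad &\text{on }\partial\Omega\times(0,T)\\
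\ff(0)=\ff_0 &\text{in }\Omega.
\end{cases}
\end{equation}
Here $J$ is the interaction kernel, $a$ is usually $J*1$ or $0$, and $\bs h$ is a body force such as gravity. The tensor $\eta$ is the viscosity of the mixture times the inverse of the permeability. For $\ep>0$ we have the Cahn-Hilliard-Brinkman (CHB) system, and for $\ep=0$ the Cahn-Hilliard-Hele-Shaw (CHHS) system. The coefficients $\nu$ and $\eta$ depend on $\ff$ unless the two fluids have the same viscosity. The microscopic derivation leads to the potential and the mobility
\begin{equation}\label{log}
F(s)=\tfrac12\big((1+s)\log(1+s)+(1-s)\log(1-s)\big),\qquad m(s)=1-s^2,
\end{equation}
where the temperature has been scaled to one. Constant mobilities and regular potentials are also widely used.

The local versions of these systems, with $-\Delta\ff$ in place of $a\ff-J*\ff$, are studied in \cite{BCG,Gio,GGW,LTZ,WZ}. Uniqueness and three-dimensional regularity are delicate for the local CHHS system, and this led Della Porta and Grasselli \cite{DG} to \eqref{sys}. For a regular potential they proved uniqueness for the CHB system when $\nu$ is constant and $\eta=\eta(x)$, and for the CHHS system when $\eta$ is constant. Della Porta, Giorgini and Grasselli \cite{DGG} treated the logarithmic potential with constant mobility, again with $\eta$ constant. Unmatched viscosities were addressed by Cavaterra, Frigeri and Grasselli \cite{CFG} for the CHHS system with \eqref{log}. They constructed weak and strong solutions and proved weak-strong uniqueness for $d=2$. For $d=3$ they obtained weak-strong uniqueness assuming that the pressure is H\"older continuous with exponent larger than $1/5$. They left the uniqueness of weak solutions as an open problem, even for $d=2$.

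The obstacle is the following. The difference of two velocities is driven by the product $(\ff_1-\ff_2)\uu_2$, and one would like $\uu_2$ to be bounded, or at least highly integrable. But the pressure solves an elliptic equation whose coefficients are a priori only measurable. Its H\"older exponent, and the integrability of $\uu_2$ beyond $L^2$, degenerate as the viscosity contrast grows.

In this paper we solve the problem for $d=2$ and $d=3$, with no restriction on the contrast (Theorems \ref{t:main} and \ref{t:cont}). The two systems are treated together, with constants independent of $\ep\in[0,1]$, and the permeability may be any bounded measurable elliptic tensor. As consequences we obtain the smoothness of all weak solutions to the CHHS system when the coefficients are smooth, a finite-dimensional global attractor, and uniform convergence as $\ep\to0$.

The proof has two ingredients. First, we measure the velocity in a Morrey space and show that $\int_{B_r}|\uu|^2\le Cr^{d-2+2\alpha}$ for some $\alpha>0$. This is subcritical for a parabolic equation however small $\alpha$ is. For $\ep>0$ the velocity solves a system, to which De Giorgi's theorem does not apply. We show that every blow-up limit at scales much larger than $\ep$ nevertheless solves some scalar uniformly elliptic equation. Second, we estimate the difference of two solutions in $L^\infty$. Since the data are rough, this cannot be done by perturbation near $t=0$. We interpolate instead between a dual estimate localized at the scale $\sqrt t$ and a H\"older estimate at the same scale.

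Several ideas come from earlier work. De Giorgi's theorem was applied to the Darcy pressure in \cite{CFG}. Morrey and Campanato spaces are a known tool for elliptic-parabolic systems such as the thermistor problem \cite{YL}, and \cite{Gri,GR} contain a general linear theory and a local quasilinear theory in such spaces. Our blow-up argument combines the compactness method of \cite{AL} with the div-curl lemma \cite{Mu}. Separation from the pure phases in three dimensions with constant mobility was first proved by Poiatti \cite{Po}, by De Giorgi iteration, and extended in \cite{PS} to velocities in $L^4(0,T;L^6)$. We use the same kind of iteration, with a starting step which needs only $\uu\in L^\infty(0,T;L^2)$. We do not treat the local systems. For the logarithmic potential with constant mobility our uniqueness result is not complete (see Remark \ref{r:open}).

Section \ref{s:main} contains the assumptions and the results. The velocity is estimated in Section \ref{s:vel}. Existence and regularity are proved in Section \ref{s:ex}, and uniqueness in Section \ref{s:un}. Section \ref{s:log} concerns the logarithmic potential with constant mobility, and Section \ref{s:lim} the limit $\ep\to0$.

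\section{Functional setup and main results}\label{s:main}

\subsection{Notation}
Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $Q_T=\Omega\times(0,T)$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ is the duality between $V'$ and $V$. The mean of $f$ is $\bar f$, its H\"older seminorm on $\Ob$ is $[f]_\gamma$, and convolutions are taken over $\Omega$. The closures in $L^2$ and in $H^1$ of the solenoidal test fields are $\HH$ and $\VV$. In a Lipschitz domain $\VV$ consists of all solenoidal fields in $H^1_0$, and $\HH$ is the orthogonal complement of $\nabla V$ (see \cite[Chapter I]{Te}). We set $\VV_\ep=\VV$ for $\ep>0$ and $\VV_0=\HH$. Terms containing a factor $\ep$ are omitted when $\ep=0$.

We write $\Omega_r(x)=\Omega\cap B_r(x)$, so that $|\Omega_r(x)|\ge cr^d$ for $x\in\Ob$ and $r\le1$. For $\alpha\in(0,1/2]$ we use the Morrey norms
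\[
\|f\|^2_{\MM^\alpha_\ep}=\sup\Big\{r^{-(d-2+2\alpha)}\int_{\Omega_r(x)}|f|^2\ :\ x\in\Ob,\ r\in(0,1],\ r\ge\ep\Big\},\qquad \MM^\alpha=\MM^\alpha_0 .
\]
Clearly $c\|f\|\le\|f\|_{\MM^\alpha_\ep}\le\|f\|_{\MM^\alpha}\le C\|f\|_{L^\infty}$. Positive constants $c$, $C$ may depend on the coefficients, on $\Omega$, on $T$ and on a bound for $|\ff|$. They never depend on $\ep$.

\subsection{Assumptions}
Throughout the paper we assume the following.
\begin{enumerate}
\item[(H0)] $\Omega\subset\R^d$, $d=2,3$, is a bounded connected Lipschitz domain.
\item[(H1)] $J\in W^{1,1}_{loc}(\R^d)$ and $a\in W^{1,\infty}(\Omega)$.
\item[(H2)] The scalar $\nu(x,s)$, the symmetric matrix $\eta(x,s)$ and the vector $\bs h(x,s)$ are measurable in $x\in\Omega$ and $\Lambda$-Lipschitz in $s\in\R$, and
\begin{equation}\label{ell}
\Lambda^{-1}\le\nu\le\Lambda,\qquad \Lambda^{-1}\mathrm{Id}\le\eta\le\Lambda\,\mathrm{Id},\qquad|\bs h|\le\Lambda .
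\end{equation}
\end{enumerate}
The next assumptions will be invoked when needed.
\begin{enumerate}
\item[(H3)] One of the following holds:
\begin{itemize}
\item[(D)] $I=[-1,1]$, $m\ge0$ is Lipschitz on $I$, $m(\pm1)=0$, $F\in C^2(-1,1)$, and $mF''$ extends continuously to $I$;
\item[(R)] $I=\R$, $m\equiv1$ and $F\in C^2(\R)$.
\end{itemize}
Moreover, $\lambda(x,s):=m(s)(F''(s)+a(x))\ge c_0>0$ on $\Omega\times I$.
\item[(H4)] $mF''$ is Lipschitz on bounded subsets of $I$.
\item[(H5)] (In place of (H3).) $I=[-1,1]$, $m\equiv1$, $a\equiv0$, and $F$ is given by \eqref{log}.
\item[(H6)] $\ep=0$, $\partial\Omega$ is of class $C^2$, and $\eta$ is continuous on $\Ob\times\R$.
\end{enumerate}

\begin{remark}
The pair \eqref{log} satisfies (D) and (H4), since $mF''\equiv1$. The potentials of \cite{DG} satisfy (R) and (H4). The hypotheses of \cite[Section 3]{CFG} imply (H0)--(H3), case (D), and (H6). The setting of \cite{DGG} is (H5) and (H6), with $\eta$ constant.
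\end{remark}

\begin{remark}
Set
\[
\bs b[\ff]=m(\ff)(\ff\nabla a-\nabla J*\ff),\qquad
\bs k[\ff]=\ff\,\nabla J*\ff-\tfrac12\ff^2\nabla a+\bs h(\cdot,\ff).
\]
Then $m(\ff)\nabla\mu=\lambda(\cdot,\ff)\nabla\ff+\bs b[\ff]$, while $\mu\nabla\ff+\bs h$ differs from $\bs k[\ff]$ by the gradient of $F(\ff)+\frac12a\ff^2-\ff J*\ff$. On bounded sets of $I$-valued functions, $\bs b$ and $\bs k$ are bounded in $L^\infty$, and Lipschitz both in $L^\infty$ and in $L^2$.
\end{remark}

\subsection{Statement of the main results}
An \emph{admissible datum} is a function $\ff_0\in L^\infty(\Omega)$ with values in $I$.

\begin{definition}
A pair $(\ff,\uu)$ is a weak solution to \eqref{sys}--\eqref{bc} on $[0,T]$ if $\ff$ takes values in $I$,
\[
\ff\in L^\infty(Q_T)\cap L^2(0,T;V)\cap H^1(0,T;V'),\qquad \uu\in L^2(0,T;\VV_\ep),
\]
$\ff(0)=\ff_0$ and, almost everywhere in $(0,T)$,
\begin{align}
&\langle\ff_t,\xi\rangle+\big(\lambda(\cdot,\ff)\nabla\ff+\bs b[\ff]-\uu\ff,\nabla\xi\big)=0&&\forall\,\xi\in V,\label{wch}\\
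&\ep^2(\nu(\cdot,\ff)\nabla\uu,\nabla\vv)+(\eta(\cdot,\ff)\uu,\vv)=(\bs k[\ff],\vv)&&\forall\,\vv\in\VV_\ep.\label{wb}
\end{align}
Under (H5) we also require $|\ff|<1$ a.e. and $F'(\ff)\in L^2(0,T;V)$, and $\lambda\nabla\ff$ stands for $\nabla F'(\ff)$.
\end{definition}

Weak solutions belong to $C([0,T];H)$ and conserve $\bar\ff$. We first state the linear estimate on which the rest is based.

\begin{theorem}\label{t:vel}
There is $\alpha_0=\alpha_0(\Omega,\Lambda)\in(0,1/2]$ with the following property. Let $\ep\in[0,1]$, let $\nu(x)$ and $\eta(x)$ be measurable and satisfy \eqref{ell}, and let $\uu\in\VV_\ep$ solve
\begin{equation}\label{lin}
\ep^2(\nu\nabla\uu,\nabla\vv)+(\eta\uu,\vv)=(\bs f,\vv)+\ep(\bs g,\nabla\vv)\qquad\forall\,\vv\in\VV_\ep.
\end{equation}
Then, for each $\alpha\in(0,\alpha_0]$ and with $C=C(\Omega,\Lambda,\alpha)$,
\[
\|\uu\|_{\MM^\alpha}+\|\ep\nabla\uu\|_{\MM^\alpha_\ep}\le C\big(\|\bs f\|_{\MM^\alpha_\ep}+\|\bs g\|_{\MM^\alpha_\ep}\big).
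\]
\end{theorem}

Outside the proof of this theorem we fix $\alpha=\alpha_0/2$. Our main result is the following.

\begin{theorem}\label{t:main}
Let (H0)--(H4) hold and let $T,R_0>0$. For every $\ep\in[0,1]$ and every admissible datum with $\|\ff_0\|_{L^\infty}\le R_0$, problem \eqref{sys}--\eqref{bc} has exactly one weak solution on $[0,T]$. There are $\gamma,C>0$, independent of $\ep$, such that $\|\ff(t)\|_{L^\infty}+\|\uu(t)\|_{\MM^\alpha}\le C$ and
\begin{equation}\label{hold}
|\ff(x,t)-\ff(y,s)|\le C\tau^{-\gamma/2}\big(|x-y|+|t-s|^{1/2}\big)^\gamma
\end{equation}
for $x,y\in\Ob$, $\tau\in(0,1]$ and $s,t\in[\tau,T]$. Any two such solutions satisfy, for $t\in(0,T]$,
\begin{multline}\label{lip}
\|\ff_1(t)-\ff_2(t)\|_{L^\infty}+t^{\gamma/2}[\ff_1(t)-\ff_2(t)]_\gamma+\|\uu_1(t)-\uu_2(t)\|_{\MM^\alpha}\\
\le C\|\ff_1(0)-\ff_2(0)\|_{L^\infty}.
\end{multline}
\end{theorem}

In a smooth medium (H4) can be dropped, so that the whole class of \cite{CFG} is covered.

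\begin{theorem}\label{t:cont}
Let (H0)--(H3) and (H6) hold. Then every admissible datum gives rise to exactly one weak solution, and \eqref{hold} holds.
\end{theorem}

\begin{corollary}\label{c:smooth}
Let (H0)--(H4) hold with $\ep=0$, and let $\partial\Omega$, $J$, $a$, $\eta$, $\bs h$, $m$, $mF''$ be of class $C^\infty$. Then every weak solution belongs to $C^\infty(\Ob\times(0,T])$.
\end{corollary}

\begin{corollary}\label{c:att}
Let (H0)--(H4) hold in case (D). The solution semigroup on $\{\ff\in L^\infty(\Omega):|\ff|\le1\}$ has a global attractor for the $L^\infty$ metric, whose fractal dimension in $C(\Ob)$ is bounded independently of $\ep$.
\end{corollary}

We turn to the logarithmic potential with constant mobility.

\begin{theorem}\label{t:log}
Let (H0)--(H2) and (H5) hold, and let $\ff_0$ be admissible with $|\bar\ff_0|<1$. Then a weak solution exists for every $\ep\in[0,1]$, and the following holds.
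\begin{itemize}
\item[(i)] Every weak solution satisfies $\|\ff(t)\|_{L^\infty}\le1-c\min\{t,1\}$, with $c>0$ independent of $\ep$ and $T$. It is H\"older continuous on $\Ob\times[\tau,T]$ for each $\tau>0$.
\item[(ii)] If $\|\ff_0\|_{L^\infty}<1$, the weak solution is unique. Theorem \ref{t:main} holds for every $R_0<1$.
\item[(iii)] If (H6) holds and $\ff_0\in C(\Ob)$, the weak solution is unique.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:open}
Under (H5), for data not covered by (ii) or (iii), two weak solutions which agree at some positive time agree afterwards, by (i) and (ii). We cannot exclude that they branch at $t=0$.
\end{remark}

\noindent\textbf{The limit $\ep\to0$.} The last result compares the two systems.

\begin{theorem}\label{t:lim}
Let (H0)--(H4) hold. Let $(\ff_\ep,\uu_\ep)$ be the CHB solution with datum $\ff_0^\ep$ and $(\ff,\uu)$ the CHHS solution with datum $\ff_0$, both data being bounded by $R_0$. Then, for some $\kappa>0$,
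\[
\sup_{t\le T}\big(\|\ff_\ep(t)-\ff(t)\|_{L^\infty}+\|\uu_\ep(t)-\uu(t)\|_{\MM^\alpha}\big)\le C\big(\|\ff_0^\ep-\ff_0\|_{L^\infty}+\omega_\ep^\kappa\big),
\]
where $\omega_\ep:=\sup_{t\le T}\inf_{\vv\in\VV}(\|\uu(t)-\vv\|+\ep\|\nabla\vv\|)$ tends to $0$ as $\ep\to0$.
\end{theorem}

\section{Morrey estimates for the velocity}\label{s:vel}

We begin with a decay lemma. In its application $e$ will be the energy density, $S$ the squared size of the sources and $q$ a regularized pressure.

\begin{lemma}\label{l:decay}
Given $K\ge1$, there are $\beta\in(0,1)$, $C_*>0$ and, for each $\theta\in(0,1/2)$, a number $\delta>0$ with the following property. Let $B_r\subset\R^d$ be a ball and let $0\le\ep\le\delta r$. Let $\uu\in L^2(B_r)^d$ be solenoidal, let $q\in H^1(B_r)$, and let $e,S,P\in L^1(B_r)$ be nonnegative with $|\uu|^2\le Ke$ and $|\nabla q|^2\le KP$. Assume that
\begin{equation}\label{A}
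\int_{B_\rho(y)}P\le K\int_{B_{\rho+K\ep}(y)}(e+S)\qquad\text{whenever }B_{\rho+K\ep}(y)\subset B_r,
\end{equation}
and that, for all nonnegative $\phi\in C_c^\infty(B_r)$,
\begin{equation}\label{B}
\frac1K\int e\phi\le-\int\phi\,\uu\cdot\nabla q+K\int S\phi+K\ep\int(e+S+P)|\nabla\phi| .
\end{equation}
Then
\begin{equation}\label{dec}
\int_{B_{\theta r}}e\le C_*\theta^{d-2+2\beta}\int_{B_r}e+\frac1\delta\int_{B_r}S .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(\uu,q,e,S,P)(x)$ by $(\uu,q/r,e,S,P)(rx)$ and $\ep$ by $\ep/r$, we may take $r=1$. The hypotheses are also preserved if $\uu,q$ are multiplied by a constant and $e,S,P$ by its square. The numbers $\beta$ and $C_*$ will be determined below in terms of $K$ and $d$. If \eqref{dec} fails for some $\theta$ and every $\delta=1/n$, we find sequences with
\[
\ep_n\to0,\qquad\int_{B_1}e_n=1,\qquad\int_{B_1}S_n\to0,\qquad\int_{B_\theta}e_n>C_*\theta^{d-2+2\beta}.
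\]
By \eqref{A}, $P_n$ is bounded in $L^1(B_{3/4})$. Subtract constants from $q_n$ and pass to a subsequence. Then $\uu_n\rightharpoonup\uu$ in $L^2$, $q_n\to q$ weakly in $H^1(B_{3/4})$ and strongly in $L^2(B_{3/4})$, and $e_n$ converges weakly* to a measure $\mathfrak e$ on $B_1$. For $\phi\in C_c^\infty(B_{3/4})$ we have
\[
-\int\phi\,\uu_n\cdot\nabla q_n=\int q_n\uu_n\cdot\nabla\phi\ \longrightarrow\ \int q\,\uu\cdot\nabla\phi=-\int\phi\,\uu\cdot\nabla q .
\]
Hence \eqref{B} gives $\mathfrak e\le-K\uu\cdot\nabla q$ in $B_{3/4}$. On the other hand, \eqref{A} and lower semicontinuity give $\int_B(|\uu|^2+|\nabla q|^2)\le2K^2\mathfrak e(\overline B)$ for all balls $B\Subset B_{3/4}$. Therefore, with $K_1=2K^3$,
\[
|\uu|^2+|\nabla q|^2\le-K_1\,\uu\cdot\nabla q\qquad\text{a.e. in }B_{3/4}.
\]
Put $X=\nabla q$ and $Y=-\uu$. Where $X=0$ we have $Y=0$ and we set $A=\mathrm{Id}$. Elsewhere we set
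\[
A=\mathrm{Id}-\frac{X\otimes X}{|X|^2}+\frac{Y\otimes Y}{X\cdot Y}.
\]
Then $AX=Y$ and $A\le(1+K_1)\mathrm{Id}$. If $z=tX/|X|+z^\perp$ with $z^\perp\perp X$, then $tX\cdot Y/|X|=Y\cdot z-Y\cdot z^\perp$, whence
\[
t^2\le2K_1\frac{(Y\cdot z)^2}{X\cdot Y}+2K_1^2|z^\perp|^2\le2K_1^2\,Az\cdot z .
\]
Since also $|z^\perp|^2\le Az\cdot z$, the matrix $A$ is uniformly elliptic with constants depending only on $K$, and $\nabla\cdot(A\nabla q)=0$. By De Giorgi's theorem \cite[Theorem 8.22]{GT} and Caccioppoli's inequality, there is $\beta=\beta(K,d)$ such that
\[
\int_{B_\theta}|\nabla q|^2\le C\theta^{d-2+2\beta}\int_{B_{3/4}}|\nabla q|^2 .
\]
As $|\uu|\le K_1|\nabla q|$, it follows that $\limsup\int_{B_\theta}e_n\le\mathfrak e(\overline{B_\theta})\le C_1\theta^{d-2+2\beta}$ with $C_1=C_1(K,d)$. The choice $C_*=C_1+1$ gives a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{t:vel}}
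Set $e=|\uu|^2+\ep^2|\nabla\uu|^2$, $S=|\bs f|^2+|\bs g|^2$ and $N=\|\bs f\|_{\MM^\alpha_\ep}+\|\bs g\|_{\MM^\alpha_\ep}$. Taking $\vv=\uu$ gives $\mint e\le CN^2$. We first prove that
\begin{equation}\label{large}
\int_{\Omega_r(x)}e\le CN^2r^{d-2+2\alpha}\qquad\text{for }\ep\le r\le1 .
\end{equation}
By the energy estimate we may assume that $\ep$ and $r$ are smaller than a constant depending on $\Omega$.

\smallskip\noindent\emph{Step 1: the pressure.} Let $\ep>0$. There is $p\in H$ such that \eqref{lin} holds for all $\vv\in H^1_0(\Omega)^d$ once $(p,\nabla\cdot\vv)$ is added to its right-hand side. By (H0), for each $x\in\Ob$ there is an open set $D$ with $\Omega_{2\ep}(x)\subset D\subset\Omega_{C\ep}(x)$ which is star-shaped with respect to a ball of radius $c\ep$. Let $p_D$ be the mean of $p$ on $D$. Bogovskii's theorem \cite[Lemma III.3.1]{Ga} provides $\vv\in H^1_0(D)^d$ with
\[
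\nabla\cdot\vv=p-p_D,\qquad \ep^{-1}\|\vv\|+\|\nabla\vv\|\le C\|p-p_D\|_{L^2(D)}.
\]
With this test function we obtain $\int_D|p-p_D|^2\le C\ep^2\int_D(e+S)$.

Take a smooth $\chi\ge0$ supported in $B_1$ and positive on $\overline{B_{1/2}}$, and define
\[
q(y)=\frac{\mint\chi((y-z)/\ep)\,p(z)\,dz}{\mint\chi((y-z)/\ep)\,dz},\qquad P=\ep^{-2}|p-q|^2+|\nabla q|^2 .
\]
The denominator is at least $c\ep^d$. Thus $|q-p_D|^2+\ep^2|\nabla q|^2\le C\ep^{-d}\int_D|p-p_D|^2$ on $\Omega_\ep(x)$, and $\int_{\Omega_\ep(x)}P\le C\int_{\Omega_{C\ep}(x)}(e+S)$. By a covering with bounded overlap, for every measurable $E\subset\Omega$,
\begin{equation}\label{A0}
\int_EP\le C\int_{\{y\in\Omega\,:\,\operatorname{dist}(y,E)\le C\ep\}}(e+S).
\end{equation}
Next let $\phi\ge0$ be Lipschitz on $\Ob$ and take $\vv=\phi\uu$. Since $\uu\in\HH$, we have
\[
(p,\uu\cdot\nabla\phi)=-(\phi\uu,\nabla q)+(p-q,\uu\cdot\nabla\phi).
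\]
Young's inequality then yields
\begin{equation}\label{B0}
\frac1{2\Lambda}\mint e\phi\le-\mint\phi\,\uu\cdot\nabla q+C\mint S\phi+C\ep\mint(e+S+P)|\nabla\phi| .
\end{equation}
If $\ep=0$, then $\bs f-\eta\uu=\nabla q$ for some $q\in V$. With $P=|\nabla q|^2$, both \eqref{A0} (with $E$ on the right-hand side) and \eqref{B0} follow pointwise.

\smallskip\noindent\emph{Step 2: the boundary.} Near a boundary point, after a rotation, $\Omega=\{x_d>\Gamma(x')\}$ with $\Gamma$ Lipschitz. The map $\Psi(x)=(x',x_d-\Gamma(x'))$ is bi-Lipschitz with Jacobian $1$. We transport $q,e,S,P$ as scalars and replace $\uu$ by $(D\Psi\,\uu)\circ\Psi^{-1}$. We then extend the last component of the new field oddly, and everything else evenly, across $\{y_d=0\}$. The extended field is solenoidal because $\uu\perp\nabla V$, and the product $\uu\cdot\nabla q$ is transported as an even scalar. So \eqref{A0} and \eqref{B0} give the hypotheses of Lemma \ref{l:decay}, with $K=K(\Omega,\Lambda)$, on all balls of a full neighborhood of the boundary point. In the interior no change of variables is needed. Finitely many charts cover $\Ob$, so it suffices to prove \eqref{large} for balls of radius $r\le r_1=r_1(\Omega)$ in each chart.

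\smallskip\noindent\emph{Step 3: iteration.} Let $\alpha_0=\beta/2$ and $\alpha\le\alpha_0$. Choose $\theta$ with $C_*\theta^{\beta}\le1/2$, and set $y(r)=r^{-(d-2+2\alpha)}\int_{B_r}e$. By \eqref{dec},
\[
y(\theta r)\le\tfrac12y(r)+CN^2\qquad\text{for }\ep/\delta\le r\le r_1 ,
\]
while $y(r_1)\le CN^2$. Hence $y(\theta^jr_1)\le CN^2$ up to and including the first $j$, if any, with $\theta^jr_1<\ep/\delta$. Each $r\in[\ep,r_1]$ lies within a fixed factor below one of these radii. This proves \eqref{large}.

\smallskip\noindent\emph{Step 4: radii $r<\ep$.} Extend $\uu$ by zero. As $d\le3$, we have $H^1\subset L^{2d}$. By H\"older's inequality, Sobolev's inequality on $B_\ep(x)$ and \eqref{large},
\[
\int_{B_r(x)}|\uu|^2\le Cr^{d-1}\|\uu\|^2_{L^{2d}(B_\ep(x))}\le C\Big(\frac r\ep\Big)^{d-1}\int_{\Omega_\ep(x)}e\le CN^2r^{d-2+2\alpha},
\]
because $2\alpha\le1$. This completes the proof.\hfill$\Box$

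\medskip
For $\ff\in L^\infty(\Omega)$, let $U_\ep[\ff]\in\VV_\ep$ be the unique solution of \eqref{wb}.

\begin{corollary}\label{c:U}
If $|\ff|,|\ff_1|,|\ff_2|\le M$, then
\begin{equation}\label{U}
\|U_\ep[\ff]\|_{\MM^{2\alpha}}\le C,\qquad\|U_\ep[\ff_1]-U_\ep[\ff_2]\|_{\MM^\alpha}\le C\|\ff_1-\ff_2\|_{L^\infty}.
\end{equation}
Moreover, $U_\ep$ is continuous from $\{|\ff|\le M\}\subset H$ into $\VV_\ep$.
\end{corollary}

\begin{proof}
Theorem \ref{t:vel} with $\bs f=\bs k[\ff]$ gives the first bound, together with a bound for $\ep\nabla U_\ep[\ff]$ in $\MM^{2\alpha}_\ep$. Let $\uu_i=U_\ep[\ff_i]$, $\nu_i=\nu(\cdot,\ff_i)$ and $\eta_i=\eta(\cdot,\ff_i)$. Then $\uu_1-\uu_2$ solves \eqref{lin} with coefficients $\nu_1,\eta_1$ and
\begin{equation}\label{fg}
\bs f=\bs k[\ff_1]-\bs k[\ff_2]-(\eta_1-\eta_2)\uu_2,\qquad\bs g=-(\nu_1-\nu_2)\,\ep\nabla\uu_2 .
\end{equation}
The second bound follows from Theorem \ref{t:vel}. The continuity follows from the energy estimate and dominated convergence.
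\end{proof}

In particular, for a weak solution we may take $\uu(t)=U_\ep[\ff(t)]$ for all $t$, and then $\uu\in C([0,T];\HH)$.

\section{Existence and regularity}\label{s:ex}

We shall use De Giorgi's iteration several times, in the following form.

\begin{lemma}\label{l:DG}
Let $I_0\supset I_1\supset\cdots$ be intervals of length at most $1$ and let $A_n\subset\Omega\times I_n$ be measurable. Suppose that there are functions $\zeta_n\ge0$ with $\zeta_n\ge2^{-n-2}$ on $A_{n+1}$ and
\[
\sup_{I_{n+1}}\|\zeta_n\|^2+\int_{I_{n+1}}\|\nabla\zeta_n\|^2\le K^{n+1}|A_n|^{9/10}.
\]
If $|A_0|$ is smaller than a constant depending only on $K$ and $\Omega$, then $|A_n|\to0$.
\end{lemma}

\begin{proof}
The inequality $\mint|\zeta|^{2+4/d}\le C\|\zeta\|^{4/d}\|\zeta\|_V^2$ gives $|A_{n+1}|\le C^{n+1}|A_n|^{\sigma}$ with $\sigma=\frac9{10}(1+\frac2d)>1$. The claim follows by induction (see \cite[Lemma II.5.6]{LSU}).
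\end{proof}

\begin{proposition}\label{p:ex}
Let (H3) hold. For every admissible datum there is a weak solution. In case (R) it satisfies $\|\ff\|_{L^\infty(Q_T)}\le2^{1+T/\tau}\|\ff_0\|_{L^\infty}$, where $\tau>0$ depends only on $\Omega$, $c_0$, $J$ and $a$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the truncation to $[-M,M]$, where $M=1$ in case (D) and $M$ is chosen below in case (R). Given $z\in L^2(Q_T)$, let $\ff$ solve the linear problem
\[
\langle\ff_t,\xi\rangle+\big(\lambda(\cdot,\Pi z)\nabla\ff+\bs b[\Pi z]-U_\ep[\Pi z]\,\Pi z,\nabla\xi\big)=0\quad\forall\,\xi\in V,\qquad\ff(0)=\ff_0 .
\]
The solution is bounded in $L^2(0,T;V)\cap H^1(0,T;V')$ independently of $z$. The map $z\mapsto\ff$ is continuous in $L^2(Q_T)$, by Corollary \ref{c:U} and uniqueness for the linear problem. Schauder's theorem gives a fixed point $\ff$.

Take $\xi=(\ff-\ell)_+$ with $\ell\ge\|\ff_0\|_{L^\infty}$. Since $\Pi\ff\,\nabla\xi\in\nabla V$, the convective term vanishes and
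\[
\dert\|\xi\|^2+c_0\|\nabla\xi\|^2\le\frac1{c_0}\int_{\{\ff>\ell\}}|\bs b[\Pi\ff]|^2 .
\]
In case (D) the right-hand side is zero for $\ell=1$. Hence $\ff\le1$, and likewise $\ff\ge-1$.

In case (R) set $L=\|\Pi\ff\|_{L^\infty(Q_\tau)}$, which we may assume positive. Then $|\bs b[\Pi\ff]|\le CL$ on $Q_\tau$, with $C$ independent of $M$. Apply Lemma \ref{l:DG} on $(0,\tau)$ with
\[
\ell_n=\|\ff_0\|_{L^\infty}+\tfrac L2(1-2^{-n}),\qquad A_n=\{\ff>\ell_n\},\qquad\zeta_n=(\ff-\ell_n)_+/L .
\]
Since $|A_0|\le|\Omega|\tau$, for small $\tau$ we get $\ff\le\|\ff_0\|_{L^\infty}+L/2$ on $Q_\tau$, and the same for $-\ff$. Thus $\|\ff\|_{L^\infty(Q_\tau)}\le2\|\ff_0\|_{L^\infty}$. Iteration gives the stated bound, and any larger $M$ makes the truncation inactive.
\end{proof}

The next lemma is a Campanato type estimate (compare \cite{Gri}). We prove it because we need its precise scaling.

\begin{lemma}\label{l:par}
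Let $R\in(0,1]$, $\sigma\in(0,1)$, and let $\lambda(x,t)\in[c_0,c_1]$ be measurable. On $(t_0-R^2,t_0)$ let $z\in L^2(V)\cap H^1(V')$ satisfy $|z|\le N$ and
\[
\langle z_t,\xi\rangle+(\lambda\nabla z+\bs G,\nabla\xi)=0\qquad\forall\,\xi\in V .
\]
Assume that, whenever $x\in\Ob$ and $(t-\rho^2,t)\subset(t_0-R^2,t_0)$,
\begin{equation}\label{Gm}
\int_{t-\rho^2}^t\int_{\Omega_\rho(x)}|\bs G|^2\le N^2\rho^d(\rho/R)^{2\sigma}.
\end{equation}
Then there are $\gamma\in(0,\sigma)$ and $C$, depending only on $\Omega,c_0,c_1,\sigma$, such that
\[
|z(x,t)-z(y,s)|\le CNR^{-\gamma}\big(|x-y|+|t-s|^{1/2}\big)^\gamma,\qquad x,y\in\Ob,\quad s,t\in[t_0-R^2/2,t_0].
\]
\end{lemma}

\begin{proof}
Fix $x\in\Ob$, $t\in[t_0-R^2/2,t_0]$ and $0<2r\le\rho\le R/2$. On $(t-\rho^2,t)$ write $z=z_1+z_2$, where $z_1$ solves the equation with $\bs G=\bs 0$ and $z_1(t-\rho^2)=z(t-\rho^2)$. The maximum principle gives $|z_1|\le N$. By Nash's theorem there is $\gamma_0>0$ such that
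\[
|z_1-z_1(x,t)|\le CN(r/\rho)^{\gamma_0}\qquad\text{on }\Omega_r(x)\times[t-r^2,t]
\]
(see \cite[Theorem III.10.1]{LSU}; the boundary case reduces to the interior one by flattening and even reflection).

Let $\omega(y)=e^{-|y-x|/\rho}$, so that $|\nabla\omega|\le\omega/\rho$. Testing the equation of $z_2$ by $z_2\omega$ gives
\[
\dert\mint z_2^2\omega\le\frac C{\rho^2}\mint z_2^2\omega+C\mint|\bs G|^2\omega .
\]
Summing \eqref{Gm} over a covering of $\Omega$ by balls of radius $\rho$ and using Gronwall's lemma, we find $\mint z_2^2\omega\le CN^2\rho^d(\rho/R)^{2\sigma}$ on $[t-\rho^2,t]$. Hence, for $s\in[t-r^2,t]$,
\[
r^{-d}\int_{\Omega_r(x)}|z(s)-z_1(x,t)|^2\le CN^2\Big((r/\rho)^{2\gamma_0}+(\rho/r)^d(\rho/R)^{2\sigma}\Big).
\]
Choose $\vartheta=2\sigma/(d+2\sigma+2\gamma_0)$ and $\rho=\frac12R^\vartheta r^{1-\vartheta}$, which is allowed when $r/R$ is small. The right-hand side is then at most $CN^2(r/R)^{2\gamma}$ with $\gamma=\gamma_0\vartheta$. For larger $r$ such a bound is trivial. Taking $s=t$, Campanato's characterization of H\"older spaces gives $[z(t)]_\gamma\le CNR^{-\gamma}$. Taking $s=t-r^2$, we then see that $z(x,s)$ and $z(x,t)$ are both within $CN(r/R)^\gamma$ of $z_1(x,t)$.
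\end{proof}

\begin{proposition}\label{p:hold}
Let (H3) hold. There is $\gamma_1\in(0,\alpha)$ such that every weak solution with $|\ff|\le M$ satisfies \eqref{hold} with $\gamma=\gamma_1$. Moreover, if $R^2\le\min\{1,T\}$, $x\in\Ob$ and $(t-\rho^2,t)\subset(R^2/2,R^2)$, then
\begin{equation}\label{cacc}
\int_{t-\rho^2}^t\int_{\Omega_\rho(x)}|\nabla\ff|^2\le C\rho^d(\rho/R)^{2\gamma_1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{U}, the field $\bs G=\bs b[\ff]-\uu\ff$ is bounded in $\MM^\alpha$ uniformly in time. So \eqref{Gm} holds with $\sigma=\alpha$, and Lemma \ref{l:par} with $R^2=\tau$ gives \eqref{hold}. To obtain \eqref{cacc}, test \eqref{wch} by $(\ff-\ff(x,t))\chi^2$ on $(t-\rho^2,t)$, where $\chi$ is a cutoff between $B_\rho(x)$ and $B_{2\rho}(x)$. The left-hand side of \eqref{cacc} is then bounded by $C\rho^d(\operatorname{osc}\ff)^2+C\rho^{d+2\alpha}$, the oscillation being taken on $\Omega_{2\rho}(x)\times[t-\rho^2,t]$. We conclude by \eqref{hold}.
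\end{proof}

\subsection*{Proof of Corollary \ref{c:smooth}}
For noninteger $s>0$, let $\mathcal C^s$ be the class of functions lying in $C^{s,s/2}(\Ob\times[\tau,T])$ for all $\tau>0$. We know that $\ff\in\mathcal C^{\gamma_1}$. Suppose that $\ff\in\mathcal C^s$. We have $\uu=\eta^{-1}(\bs k[\ff]-\nabla p)$, where
\begin{equation}\label{press}
\big(\eta(\cdot,\ff)^{-1}(\nabla p-\bs k[\ff]),\nabla\xi\big)=0\qquad\forall\,\xi\in V .
\end{equation}
By Schauder's estimates and the implicit function theorem, $U_0$ is a $C^\infty$ map from $C^\sigma(\Ob)$ into $C^\sigma(\Ob)^d$ for each noninteger $\sigma>0$. For $\sigma<s$, the function $\ff$ is of class $C^{(s-\sigma)/2}$ in time with values in $C^\sigma(\Ob)$. Taking $\sigma$ close to $s$ and then close to $0$, we find $\uu\in\mathcal C^{s'}$ for all $s'<s$. Thus \eqref{wch} is a linear conormal problem whose coefficient $\lambda(\cdot,\ff)$ and flux $\bs b[\ff]-\uu\ff$ belong to $\mathcal C^{s'}$. Parabolic Schauder theory \cite{LSU,Lie} gives $\ff\in\mathcal C^{s'+1}$, and we iterate.\hfill$\Box$

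\section{Continuous dependence and uniqueness}\label{s:un}

Let $(\ff_i,\uu_i)$, $i=1,2$, be weak solutions with $|\ff_i|\le M$, corresponding to parameters $\ep_i\in[0,1]$. Set
\[
\psi=\ff_1-\ff_2,\qquad\psi_0=\psi(0),\qquad\bs r=\bs b[\ff_1]-\bs b[\ff_2]-(\uu_1-\uu_2)\ff_1-\uu_2\psi .
\]
The equation for $\psi$ can be written in two ways. The first is
\begin{equation}\label{form1}
\begin{gathered}
\langle\psi_t,\xi\rangle+(\lambda(\cdot,\ff_1)\nabla\psi+\bs G,\nabla\xi)=0,\\
\bs G=(\lambda(\cdot,\ff_1)-\lambda(\cdot,\ff_2))\nabla\ff_2+\bs r .
\end{gathered}
\end{equation}
The second is
\begin{equation}\label{form2}
\begin{gathered}
\langle\psi_t,\xi\rangle+(\nabla W+\tilde{\bs r},\nabla\xi)=0,\\
W=\int_{\ff_2}^{\ff_1}\lambda(\cdot,s)\,ds,\qquad\tilde{\bs r}=\bs r-\nabla a\int_{\ff_2}^{\ff_1}m(s)\,ds .
\end{gathered}
\end{equation}
Under (H3) we have $W\psi\ge c_0\psi^2$ and $|W|\le C|\psi|$.

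\begin{proposition}\label{p:stab}
Let (H3) and (H4) hold, and set
\[
\delta=\sup_{t\le T}\|U_{\ep_1}[\ff_2(t)]-U_{\ep_2}[\ff_2(t)]\|_{\MM^\alpha}.
\]
There is $\gamma_2\in(0,\gamma_1)$ such that, for $t\in(0,T]$,
\[
\|\psi(t)\|_{L^\infty}+t^{\gamma_2/2}[\psi(t)]_{\gamma_2}+\|\uu_1(t)-\uu_2(t)\|_{\MM^\alpha}\le C(\|\psi_0\|_{L^\infty}+\delta).
\]
\end{proposition}

\begin{proof}
Let $T_0\le\min\{1,T\}$, to be chosen, and put $N=\delta+\sup_{t\le T_0}\|\psi(t)\|_{L^\infty}<\infty$. The constants in Steps 1--3 do not depend on $T_0$. By \eqref{U},
\begin{equation}\label{rr}
\|\uu_1-\uu_2\|_{\MM^\alpha}+\|\bs r\|_{\MM^\alpha}+\|\tilde{\bs r}\|_{\MM^\alpha}\le CN\qquad\text{on }[0,T_0].
\end{equation}
Fix $x\in\Ob$ and $R\in(0,\sqrt{T_0}]$. We estimate $\psi(x,R^2)$.

\smallskip\noindent\emph{Step 1: a localized dual estimate.} Let $\omega(y)=e^{-|y-x|/R}$ and $\bs Z(t)=\int_0^t(\nabla W+\tilde{\bs r})$. Integrating \eqref{form2} in time, we get
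\[
(\psi(t)-\psi_0,\xi)+(\bs Z(t),\nabla\xi)=0\qquad\forall\,\xi\in V .
\]
Take $\xi=W(t)\omega$. Since $\nabla W=\bs Z_t-\tilde{\bs r}$, we obtain
\[
\frac12\dert\mint|\bs Z|^2\omega+\mint\psi W\omega=\mint\psi_0W\omega+\mint\bs Z\cdot\tilde{\bs r}\,\omega-\mint W\bs Z\cdot\nabla\omega .
\]
By Young's inequality,
\[
\dert\mint|\bs Z|^2\omega+c_0\mint\psi^2\omega\le\frac C{R^2}\mint|\bs Z|^2\omega+C\mint\psi_0^2\omega+CR^2\mint|\tilde{\bs r}|^2\omega .
\]
Covering $\Omega$ by balls of radius $R$ and using \eqref{rr}, we have $\mint|\tilde{\bs r}|^2\omega\le CN^2R^{d-2+2\alpha}$. As $\bs Z(0)=\bs 0$, Gronwall's lemma on $(0,R^2)$ yields
\begin{equation}\label{dual}
R^{-d-2}\int_0^{R^2}\int_{\Omega_R(x)}\psi^2\le C\big(\|\psi_0\|^2_{L^\infty}+R^{2\alpha}N^2\big).
\end{equation}

\smallskip\noindent\emph{Step 2: a H\"older estimate.} By (H4), the field in \eqref{form1} satisfies $|\bs G|\le CN|\nabla\ff_2|+|\bs r|$. In view of \eqref{cacc} and \eqref{rr}, condition \eqref{Gm} holds on $(R^2/2,R^2)$ with $\sigma=\gamma_1$ and with $CN$ in place of $N$. Lemma \ref{l:par}, with radius $R/\sqrt2$, gives $\gamma_2\in(0,\gamma_1)$ such that
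\begin{equation}\label{hpsi}
|\psi(x,R^2)-\psi(y,s)|\le CNR^{-\gamma_2}\big(|x-y|+|R^2-s|^{1/2}\big)^{\gamma_2}
\end{equation}
for $y\in\Ob$ and $s\in[3R^2/4,R^2]$.

\smallskip\noindent\emph{Step 3: interpolation.} Let $\vartheta\le1/2$. Average \eqref{hpsi} over $\Omega_{\vartheta R}(x)\times(R^2-\vartheta^2R^2,R^2)$ and use \eqref{dual}. This gives
\[
|\psi(x,R^2)|\le C\vartheta^{\gamma_2}N+C\vartheta^{-(d+2)/2}\big(\|\psi_0\|_{L^\infty}+T_0^{\alpha/2}N\big).
\]
Choose first $\vartheta$ and then $T_0$ so small that the total coefficient of $N$ is at most $1/2$. Taking the supremum over $x$ and $R$, we find $N\le\delta+N/2+C\|\psi_0\|_{L^\infty}$. Hence $N\le C(\|\psi_0\|_{L^\infty}+\delta)$.

Together with \eqref{rr} and \eqref{hpsi}, this proves the claim on $[0,T_0]$. The problem is autonomous and $T_0$ does not depend on the initial time, so finitely many repetitions cover $[0,T]$.
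\end{proof}

\subsection*{Proof of Theorem \ref{t:main}}
Proposition \ref{p:ex} gives a solution bounded in terms of $R_0$ and $T$. Proposition \ref{p:stab} with $\ep_1=\ep_2$, so that $\delta=0$, applies to any two weak solutions and gives uniqueness. The estimates follow from \eqref{U} and Propositions \ref{p:hold} and \ref{p:stab}, with $\gamma=\gamma_2$.\hfill$\Box$

\subsection*{Proof of Corollary \ref{c:att}}
The semigroup $\mathcal S(t)$ is continuous by \eqref{lip}. By \eqref{hold}, $\mathcal S(1)$ maps the whole phase space into a compact subset of $C(\Ob)$. Hence there is a global attractor $\mathcal A=\mathcal S(1)\mathcal A$. By \eqref{lip}, $\mathcal S(1)$ is $L$-Lipschitz from $L^\infty$ to $C^\gamma(\Ob)$, with $L$ and $\gamma$ independent of $\ep$.

We now argue as in \cite{EMZ}. Cover the unit ball of $C^\gamma(\Ob)$ by $n$ balls of radius $1/(4L)$ in $C(\Ob)$. A covering of $\mathcal A$ by $k$ balls of radius $r$ centered in $\mathcal A$ then produces one by $nk$ balls of radius $r/2$ centered in $\mathcal A$. So the dimension is at most $\log_2n$.\hfill$\Box$

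\medskip
In a smooth medium there is a second uniqueness criterion, which needs no upper bound on $\lambda$ or on its derivative.

\begin{proposition}\label{p:crit}
Let (H6) and either (H3) or (H5) hold. Let $\ff_1,\ff_2$ be weak solutions with the same datum. If
\begin{equation}\label{osc}
\lim_{\varrho\to0}\ \sup\big\{|\ff_2(x,t)-\ff_2(y,t)|\ :\ 0<t\le T,\ |x-y|\le\varrho\sqrt t\big\}=0,
\end{equation}
then $\ff_1=\ff_2$.
\end{proposition}

\begin{proof}
We use two classical facts about problem \eqref{press}.

(a) There is $s_0>2$, depending on $\Omega$ and $\Lambda$, such that the map $\bs f\mapsto\uu$ defined by \eqref{lin} with $\ep=0$ is bounded in $L^s$ for $s\in[2,s_0]$ (see \cite{Me,Gro}). This map is self-adjoint, so it is also bounded in the dual spaces $L^{s'}$.

(b) Given $q\in(2,\infty)$, if $r$ and the oscillation of the coefficient matrix on $\Omega_{2r}(x)$ are small enough, then (see, e.g., \cite{BW})
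\[
\|\nabla p\|_{L^q(\Omega_r(x))}\le Cr^{d/q}\big(r^{-d/2}\|\nabla p\|_{L^2(\Omega_{2r}(x))}+\|\bs k\|_{L^\infty}\big).
\]

Fix $s\in(2,s_0]$ such that $\vartheta:=d(1/2-1/s)<\alpha$, and let $1/q=1/2-1/s$. By \eqref{osc} and (H6), fact (b) applies to the pressure of the second solution with $r=\varrho\sqrt t$, for a fixed small $\varrho$. By \eqref{U} its right-hand side is at most $Cr^{d/q+\alpha-1}$. Summing over a covering by $Cr^{-d}$ balls, we get
\[
\|\uu_2(t)\|_{L^q}\le Ct^{(\alpha-1)/2}.
\]
Then \eqref{fg} and (a) give $\|\uu_1-\uu_2\|_{L^{s'}}+\|\tilde{\bs r}\|_{L^{s'}}\le Ct^{(\alpha-1)/2}\|\psi\|$.

Since $\bar\psi=0$, we may define $\xi$ by $-\Delta\xi=\psi$, $\partial_{\bs n}\xi=0$, $\bar\xi=0$. Elliptic regularity and interpolation give $\|\nabla\xi\|_{L^s}\le C\|\nabla\xi\|^{1-\vartheta}\|\psi\|^\vartheta$. We use $\xi$ in \eqref{form2}. Under (H5) that identity holds with $W=F'(\ff_1)-F'(\ff_2)$, and $W\psi\ge c_0\psi^2$ with $c_0=1$. We obtain
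\begin{align*}
\frac12\dert\|\nabla\xi\|^2+c_0\|\psi\|^2&\le Ct^{(\alpha-1)/2}\|\psi\|^{1+\vartheta}\|\nabla\xi\|^{1-\vartheta}\\
&\le c_0\|\psi\|^2+Ct^{-\frac{1-\alpha}{1-\vartheta}}\|\nabla\xi\|^2 .
\end{align*}
The last power of $t$ is integrable, so Gronwall's lemma gives $\psi=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:cont}}
Propositions \ref{p:ex} and \ref{p:hold} do not use (H4). They give existence and \eqref{hold}, and \eqref{hold} implies \eqref{osc}.\hfill$\Box$

\section{The logarithmic potential with constant mobility}\label{s:log}

In this section we prove Theorem \ref{t:log}. We write $w=F'(\ff)$, so that $\ff=\tanh w$, and $\Phi=J*\ff$.

\subsection*{Existence}
Define $F_n$ by $F_n(0)=F_n'(0)=0$, with $F_n''=\min\{F'',n\}$ on $(-1,1)$ and $F_n''=n$ elsewhere. It satisfies (R) and (H4) with $c_0=1$. By Proposition \ref{p:ex}, the corresponding solutions $\ff_n$ are bounded on $Q_T$ uniformly in $n$. Testing by $w_n=F_n'(\ff_n)$ and using $0\le F_n\le F\le\log2$ on $[-1,1]$, we find that $\nabla w_n$ is bounded in $L^2(Q_T)$.

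Fix $s_1\in(|\bar\ff_0|,1)$. By conservation of mass, each of the sets $\{\ff_n(t)\le s_1\}$ and $\{\ff_n(t)\ge-s_1\}$ has measure at least $c$. Poincar\'e's inequality applied to $(\pm w_n-F'(s_1))_+$ then bounds $w_n$ in $L^2(0,T;V)$. So $\ff_n$ is bounded in $L^2(0,T;V)\cap H^1(0,T;V')$, and a subsequence converges a.e. to some $\ff$. Since $|w_n|\to\infty$ where $|\ff|\ge1$, Fatou's lemma gives $|\ff|<1$ a.e., and then $w_n\to F'(\ff)$ a.e. We pass to the limit using Corollary \ref{c:U}.

\subsection*{Proof of (i) and (ii)}
Consider any weak solution. Since $|\ff|\le1$, we have $\|\uu\|\le C$, $|\nabla\Phi|\le C$ and $|\Phi|\le J_0$ for some $J_0$, all independently of $T$. We prove upper bounds only. Lower bounds follow by applying the same argument to $-\ff$. Set
\[
\mathcal G(w,\ell)=\int_\ell^{\max\{w,\ell\}}\frac{y-\ell}{\cosh^2y}\,dy .
\]
As a function of $\ff=\tanh w$, it is convex with derivative $\xi=(w-\ell)_+$. For $\ell\ge0$,
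\begin{equation}\label{Gb}
ce^{-2\ell}\min\{\xi,1\}^2\le\mathcal G\le Ce^{-2\ell}\min\{\xi,1\}^2,\qquad|\partial_\ell\mathcal G|=(\ff-\tanh\ell)_+\le2e^{-2\ell}.
\end{equation}
Let $\ell=\ell(x)\ge0$ be Lipschitz, and test \eqref{wch} by $\xi$. The chain rule for convex integrands (see \cite[Lemma 1.5]{AltL}) gives $\langle\ff_t,\xi\rangle=\dert\mint\mathcal G$. Moreover, $\ff\nabla\xi=\nabla(\ff\xi-\mathcal G)+\partial_\ell\mathcal G\,\nabla\ell$. Therefore
\begin{equation}\label{lev}
\dert\mint\mathcal G+\frac12\|\nabla\xi\|^2\le\int_{\{w>\ell\}}\Big(\frac12|\nabla(\Phi-\ell)|^2+2e^{-2\ell}|\uu||\nabla\ell|\Big).
\end{equation}

With $\ell=0$, this and its analogue for $-\ff$ bound $\nabla w$ in $L^2$ on time intervals of length one. By comparison, $\|\ff(t)-\ff(s)\|_{V'}\le C|t-s|^{1/2}$ for $|t-s|\le1$. Approximating $\nabla J$ in $L^1_{loc}$ by smooth kernels, we see that for each $\delta>0$ there is $C_\delta$ with $\|\nabla J*f\|\le\delta\|f\|+C_\delta\|f\|_{V'}$. Hence $t\mapsto\nabla\Phi(t)\in L^2$ has a modulus of continuity which depends only on $\Omega$, $J$ and $\Lambda$.

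\smallskip\noindent\emph{Step 1: high level sets are small.} Fix $t_0\in(0,T]$. Let $L\ge2$ and $\sigma>0$ satisfy $L\sigma\le\min\{t_0,1\}$. Put
\[
t_1=t_0-L\sigma,\qquad k=\tfrac12\log(1/\sigma),\qquad\ell=k+J_0+\Phi(t_1)\in[k,k+2J_0].
\]
By \eqref{Gb}, $y(t)=\sigma^{-1}\mint\mathcal G$ is comparable to $\|\min\{\xi,1\}\|^2$, and in particular bounded. If $\sigma$ is small, $\xi$ vanishes on $\{\ff\le(1+\bar\ff_0)/2\}$, a set of measure at least $c$. So Poincar\'e's inequality gives $\|\nabla\xi\|^2\ge cy$. On $(t_1,t_0)$, inequality \eqref{lev} becomes
\[
\sigma y'+cy\le\|\nabla\Phi(t)-\nabla\Phi(t_1)\|^2+C\sigma\le\varpi(L\sigma),
\]
for a fixed function $\varpi$ with $\varpi(0^+)=0$. With $\ell_0=k+2J_0+1$ we deduce
\begin{equation}\label{small}
|\{w(t)>\ell_0\}|\le Cy(t)\le Ce^{-cL}+C\varpi(L\sigma)\qquad\text{for }t\in[t_0-\sigma,t_0].
\end{equation}

\smallskip\noindent\emph{Step 2: iteration.} Use the time variable $\tau=(t-t_0)/\sigma$. Set
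\[
I_n=\big(-\tfrac12(1+2^{-n}),0\big),\qquad\ell_n=\ell_0+1-2^{-n},\qquad\zeta_n=\min\{(w-\ell_n)_+,1\},
\]
and $A_n=\{w>\ell_n\}\cap(\Omega\times I_n)$. For the constant level $\ell_n$, \eqref{lev} gives
\[
\frac{d}{d\tau}\mint\sigma^{-1}\mathcal G+\frac12\|\nabla\zeta_n\|^2\le C|\{w(\tau)>\ell_n\}|,
\]
and $\sigma^{-1}\mathcal G$ is comparable to $\zeta_n^2$. Multiplying by a cutoff in time, we find
\[
\sup_{I_{n+1}}\|\zeta_n\|^2+\int_{I_{n+1}}\|\nabla\zeta_n\|^2\,d\tau\le C2^n|A_n|,
\]
with $C$ independent of $\sigma$ and $L$. By \eqref{small}, we can fix $L$ and then $\sigma_0$ so that $|A_0|$ is as small as Lemma \ref{l:DG} requires whenever $\sigma\le\sigma_0$. With $\sigma=\min\{t_0/L,\sigma_0\}$ we conclude that
\[
\ff(t_0)\le\tanh(\ell_0+1)\le1-c\sigma .
\]
This is the bound in (i). On $[\tau,T]$, $\tau>0$, the function $\ff$ therefore solves the problem with a regular potential $F_n$, and Proposition \ref{p:hold} gives H\"older continuity.

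Now let $\|\ff_0\|_{L^\infty}\le R_0<1$. Repeat Step 2 with $\ell_0=F'(R_0)$, in the original time variable, on the fixed interval $(0,\tau)$. No cutoff is needed because $\mathcal G$ vanishes at $t=0$, and $|A_0|\le|\Omega|\tau$. So $|w|\le\ell_0+1$ on $Q_\tau$ for some $\tau=\tau(R_0)$. Together with (i), this shows that all weak solutions with such data take values in one compact subinterval of $(-1,1)$. They solve the problem with $F_n$ for a fixed large $n$, and Theorem \ref{t:main} gives (ii).

\subsection*{Proof of (iii)}
By Proposition \ref{p:crit}, it suffices to show that every weak solution is continuous on $\Ob\times[0,T]$. By (i), only the points $(x_0,0)$ have to be considered.

First, \eqref{U} and Morrey's lemma show that the pressure in \eqref{press}, normalized by $\bar p=0$, is bounded. For $\zeta\in V\cap L^\infty$, the identity $(\uu,\nabla(p\zeta^2))=0$ gives
\[
(\eta\uu,\uu\zeta^2)=(\bs k[\ff],\uu\zeta^2)+2(p\zeta\uu,\nabla\zeta),\qquad\text{whence}\qquad\|\uu\zeta\|\le C\|\zeta\|_V .
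\]

Let $\ff_0(x_0)<s_0<1$, choose $R$ with $\ff_0\le s_0$ on $\Omega_R(x_0)$, and let $\delta\in(0,1)$. Constants may now depend on $s_0$, $R$ and $\delta$. Set
\[
\ell_n=F'(s_0)+\delta(1-2^{-n}),\qquad R_n=\tfrac R2(1+2^{-n}),\qquad\xi_n=(w-\ell_n)_+ ,
\]
and $A_n=\{w>\ell_n\}\cap(\Omega_{R_n}(x_0)\times(0,\tau))$, with $\tau\le1$. Let $\chi_n$ be a cutoff between $B_{R_{n+1}}(x_0)$ and $B_{R_n}(x_0)$, and test \eqref{wch} by $\xi_n\chi_n^2$. Since $\mathcal G\le\xi_n^2/2$, the convective term satisfies
\[
2\mint\mathcal G\chi_n\,\uu\cdot\nabla\chi_n\le\|\uu\,\xi_n\chi_n\|\,\|\xi_n\nabla\chi_n\|\le C\|\xi_n\chi_n\|_V\|\xi_n\nabla\chi_n\| .
\]
By (i) we have $\xi_n\le C\log(2/t)$. Hence Young's and H\"older's inequalities give
\[
\sup_{(0,\tau)}\mint\mathcal G\chi_n^2+\int_0^\tau\|\nabla(\xi_n\chi_n)\|^2\le C4^n\iint_{A_n}\log^2(2/t)\le C4^n|A_n|^{9/10}.
\]
Since $\mathcal G\ge c\min\{\xi_n,1\}^2$, Lemma \ref{l:DG} applies to $\zeta_n=\delta^{-1}\chi_n\min\{\xi_n,1\}$. For small $\tau$ it yields $w\le F'(s_0)+\delta$ on $\Omega_{R/2}(x_0)\times(0,\tau)$. As $s_0$ and $\delta$ are arbitrary, $\limsup\ff\le\ff_0(x_0)$ at $(x_0,0)$. This is also true, trivially, if $\ff_0(x_0)=1$. The lower bound is symmetric.\hfill$\Box$

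\section{Convergence of solutions as $\ep\to0$}\label{s:lim}

\subsection*{Proof of Theorem \ref{t:lim}}
Fix $t$, and compare $\uu=U_0[\ff(t)]$ with $\hat\uu=U_\ep[\ff(t)]$. For $\vv\in\VV$, test both equations by $\hat\uu-\vv$ and subtract. We get
\[
\ep^2(\nu\nabla\hat\uu,\nabla(\hat\uu-\vv))+(\eta(\hat\uu-\uu),\hat\uu-\vv)=0 ,
\]
so that $\|\hat\uu-\uu\|\le C(\|\uu-\vv\|+\ep\|\nabla\vv\|)$. Hence $\|\hat\uu-\uu\|\le C\omega_\ep$. By the definition of the norms and \eqref{U},
\[
\|\hat\uu-\uu\|_{\MM^\alpha}\le\|\hat\uu-\uu\|^\kappa\,\|\hat\uu-\uu\|_{\MM^{2\alpha}}^{1-\kappa}\le C\omega_\ep^\kappa,\qquad\kappa=\frac{2\alpha}{d-2+4\alpha}.
\]
The estimate now follows from Proposition \ref{p:stab} with $\ep_1=\ep$, $\ep_2=0$ and $\delta\le C\omega_\ep^\kappa$. Finally, $\uu([0,T])$ is compact in $\HH$ and $\VV$ is dense in $\HH$, so $\omega_\ep\to0$.\hfill$\Box$

\end{document}
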